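\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\p}{\partial}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\title{\textsc{\Large\textbf{Global weak solutions for non-homogeneous incompressible inviscid fluids with arbitrary finite energy data}}}
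\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
{\footnotesize
We consider the density-dependent incompressible Euler equations in dimension $d\geq2$, with or without the Ekman damping term $\alpha\rho^\gamma u$. We prove that every datum with bounded density and finite kinetic energy has a global weak solution which satisfies the energy equality and along which the convex functionals of the density never exceed their initial values. Neither smallness nor regularity is required. For densities bounded away from zero, the result holds in the whole space, on the torus and in bounded domains. In bounded domains we also allow gravity and vacuum, so that two-fluid flows and water waves in a tank are covered, in weak form.

We further show that each datum has a branching time $T\in[0,+\infty]$. Before $T$, all admissible solutions have the same velocity. If $T$ is finite, uncountably many solutions separate at that time, and their density is afterwards a rearrangement of the initial one. In the absence of boundaries, admissible solutions agree with the regular solution as long as the latter exists.
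}

\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35Q31 (primary); 35D30, 35A01, 35A02, 76B03, 76B70 (secondary).}

\paragraph*{\small Keywords:}{\footnotesize incompressible Euler equations; density variations; vacuum; damping term; global weak solutions; convex integration.}

\section{Introduction}

Sea water, a stratified atmosphere and two liquids sharing a container are all nearly incompressible, and in none of them is the density uniform. At large scales viscosity acts mainly through thin boundary layers. In a rotating fluid, the net effect of these layers on the bulk is a linear friction, known as Ekman pumping. One is thus led to the incompressible Euler equations with variable density and a damping term.

Bravin and Fanelli \cite{BF} proved that this friction produces global regular solutions when the datum is small compared with the damping coefficient. Their work leaves a more basic question open: does an \emph{arbitrary} initial state have an evolution for all times which respects the balance of energy? We show that it does, in the class of weak solutions, and that friction is not needed for this.

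\subsection{The equations under study}

Let $d\geq2$, and let $\Omega$ be $\R^d$, the torus $\T^d$, or a bounded connected Lipschitz domain of $\R^d$. The density $\rho$, the velocity $u$ and the pressure $\Pi$ obey
\begin{equation}\label{eq:E}
\left\{\begin{array}{l}
\p_t\rho+\dv(\rho u)=0\\[1ex]
\p_t(\rho u)+\dv(\rho u\otimes u)+\nabla\Pi+\alpha\rho^\gamma u=\rho g\\[1ex]
\dv u=0
\end{array}\right.
\end{equation}
in $\R_+\times\Omega$, and the walls, if any, are impermeable. Here $\alpha\geq0$ and $\gamma\in\{0,1\}$. The field $g=g(x)$ belongs to $C^1_b(\overline\Omega)\cap L^2(\Omega)$. The system of \cite{BF} corresponds to $\Omega=\R^d$ and $g=0$. In a bounded domain, $g$ can be a uniform gravity.

The initial density is measurable, with $0\leq\rho_0\leq\rho^*$ and $\rho_0\not\equiv0$. Throughout the paper we are in one of the following two cases.
\begin{enumerate}
\item[(A)] \emph{Absence of vacuum:} $\rho_0\geq\rho_*>0$.
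\item[(B)] \emph{Vacuum allowed:} $\Omega$ is a bounded domain of $\R^d$ and $\gamma=1$. This includes the undamped system $\alpha=0$.
\end{enumerate}
Let $\mc V$ be the space of smooth divergence-free fields with compact support in $\Omega$, and let $\HH(\rho)$ be its closure in $L^2(\rho\dd x)$. We assume only that $u_0\in\HH(\rho_0)$, and we set $E_0=\frac12\int\rho_0|u_0|^2\dd x$. In case (A), $\HH(\rho_0)$ is the usual space of square integrable solenoidal fields.

\subsection{Previous results}

Regular solutions exist locally in time in case (A); see \cite{D,DF} for the theory in Besov spaces. The known global results are perturbative, like \cite{BF} and the stability theorem for the Couette flow \cite{CWZZ}, or they concern solutions with a special structure \cite{Su}.

Global regularity cannot be expected for large data. If $(r,v)$ solves \eqref{eq:E} with $\alpha=0$ and $g=0$, then $(r,e^{-\alpha t}v)$, evaluated at the time $(1-e^{-\alpha t})/\alpha$, solves the damped system with $\gamma=1$. Hence the singularities recently constructed for the three-dimensional Euler equations \cite{O,ABC} persist under damping, after a rescaling. In the plane, blow-up with variable density and an external force is obtained in \cite{CLM}. In presence of vacuum, a free surface may touch itself in finite time \cite{CCFGG}.

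\medbreak
For \emph{viscous} non-homogeneous fluids, global weak solutions exist for all finite energy data, vacuum included; see Lions \cite{L}. Without viscosity, compactness arguments give only measure-valued or dissipative solutions \cite{DM,L}.

For \emph{constant} density, the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS1,DS2} changed the picture. It produced global weak solutions whose energy jumps upwards at the initial time \cite{W1}, and solutions obeying the energy inequality for a dense set of data \cite{SW}. Existence under the energy inequality for all data was a well-known open problem \cite{W2}. It has just been settled, on the torus, in the preprint \cite{A}, which is the work closest to ours.

For variable density, Gebhard, Kolumb\'an and Sz\'ekelyhidi \cite{GKS} developed convex integration for two fluids and applied it to the flat Rayleigh--Taylor interface. To our knowledge, no existence theorem for general data was available for system \eqref{eq:E}, with or without vacuum, even for smooth data in the plane.

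\subsection{Main results and strategy of the proof: an overview}

\paragraph*{The results.}
Theorem \ref{th:main} gives a global weak solution with the energy equality for every datum. It also says that any local solution can be continued forever. Theorem \ref{th:branch} describes the whole set of admissible solutions in terms of a branching time. Theorem \ref{th:ws} is the weak-strong uniqueness principle, which connects these solutions with those of \cite{BF}.

\paragraph*{Approach.}
For constant density, every error made in a construction can be placed in a Reynolds stress and paid for with energy. The mass equation offers no such possibility: the density has to respect pointwise bounds, and each of its values has to keep its volume. We therefore regard each value $a$ of the density as a separate phase, as in Brenier's multiphase flows \cite{Br}, and we never commit an error in the conservation of any phase. The unknown is a positive matrix-valued measure in the variables $(t,x,a)$. In these variables all the equations are linear.

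The first step is soft. Whenever such a relaxed solution has a defect, we can restart it from its mean state and keep the defect as spare energy. Restarting in this way is familiar from the theory of dissipative solutions \cite{Fe}. Averaging over a sequence of restarts gives spare energy at all times after the first possible defect. We claim no novelty for this step, which hardly sees the density, nor for the constant density case of our existence theorem.

The main work is to convert spare energy into a true solution. It rests on three constructions.
\begin{itemize}
\item Mollification mixes the phases, and mixing a whole unbounded fluid costs infinite energy. We smooth \emph{locally}, by exchanging the contents of nearby points at random. The exchange preserves volumes exactly, and an explicit change of velocities restores the conservation of each phase.
\item In the whole space a small force need not be the divergence of an integrable stress. We cancel it by mixing in a small fraction of a relaxed solution driven by an amplified opposite force.
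\item A mixture of arbitrarily many phases is separated by a sequence of contact discontinuities. The stress which sits in the vacuum, or on a phase that is locally absent, is carried by a small amount of fluid brought there beforehand.
\end{itemize}
A Baire category argument in the style of \cite{DS1,DS2} then concludes the proof.

\subsection*{Organisation of the paper}
The results are stated in Section \ref{s:results}, and Section \ref{s:tools} gathers some tools. Relaxed solutions and the branching time are introduced in Section \ref{s:relaxed}. Section \ref{s:absorb} shows how to correct small errors, and Section \ref{s:separate} contains the main construction. The theorems are proved in Sections \ref{s:proof} and \ref{s:ws}. The proofs of two technical lemmas are given in the appendix.

\subsection*{Notation}
A \emph{test field} is a divergence-free $\varphi\in C_c^\infty([0,S)\times\Omega)$, where $(0,S)$ is the time interval under consideration. We write $v\odot w=v\otimes w+w\otimes v$ and $v^{\otimes2}=v\otimes v$. The space of finite measures on $\Omega$ is denoted by $\mc M$. Measures converge \emph{vaguely} if they converge against continuous compactly supported functions. We agree that $|P|^2/\rho=0$ when $P=0$ and $\rho=0$. Two solutions are identified when their densities and momenta agree almost everywhere.

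\section{Main results}\label{s:results}

\subsection{Global existence}

\begin{defin}\label{d:adm}
Let $0<S\leq+\infty$. A pair $(\rho,u)$ with $\sqrt\rho\,u\in L^\infty_{\rm loc}([0,S);L^2)$ is an \emph{admissible solution} on $(0,S)$ if the following conditions hold.
\begin{enumerate}[(a)]
\item For every test field $\varphi$,
\[
\iint\Big(\rho u\cdot\p_t\varphi+\rho u\otimes u:\nabla\varphi+(\rho g-\alpha\rho^\gamma u)\cdot\varphi\Big)\dd x\dd t+\int\rho_0u_0\cdot\varphi(0)\dd x=0 .
\]
\item The density $\rho(t,x)$ is the barycentre of a weakly measurable family of probability measures $c_{t,x}$ on $[0,\rho^*]$, supported in $[\rho_*,\rho^*]$ in case (A). For every Lipschitz function $\beta$ with $\beta(0)=0$, the function $b=\int\beta\dd c_{t,x}$ satisfies
\[
\p_tb+\dv(bu)=0,\qquad b_{|t=0}=\beta(\rho_0),
\]
with test functions in $C_c^\infty([0,S)\times\overline\Omega)$.
\item The function
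\[
\mc H(t)=\frac12\int\rho|u|^2(t)\dd x+\int_0^t\!\!\int\big(\alpha\rho^\gamma|u|^2-\rho u\cdot g\big)\dd x\dd s
\]
agrees almost everywhere with a non-increasing function bounded above by $E_0$.
\end{enumerate}
The solution is \emph{conservative} if $\mc H=E_0$ almost everywhere. It is \emph{renormalised} on a time interval if (b) holds with $c_{t,x}=\delta_{\rho(t,x)}$ almost everywhere on that interval.
\end{defin}

The choice $\beta(a)=a$ in (b) gives the mass equation. In case (A), the choice $\beta\equiv1$ on $[\rho_*,\rho^*]$ gives $\dv u=0$ and the boundary condition. Jensen's inequality and Lemma \ref{l:basic} below give
\[
\int\beta(\rho(t))\dd x\leq\int\beta(\rho_0)\dd x\qquad\text{for a.e. }t
\]
whenever $\beta\geq0$ is convex and Lipschitz. On an interval where the solution is renormalised, equality holds for all Lipschitz $\beta\geq0$.

\begin{thm}\label{th:main}
Let $d\geq2$ and $\alpha\geq0$, and assume (A) or (B). For every $u_0\in\HH(\rho_0)$, system \eqref{eq:E} has a conservative admissible solution on $(0,+\infty)$.

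Moreover, every admissible solution on a bounded time interval is the restriction of a global one. If $g=0$, all admissible solutions satisfy, for a.e. $t$,
\[
\frac12\int\rho|u|^2(t)\dd x\leq E_0\,e^{-2\alpha(\rho^*)^{\gamma-1}t}.
\]
\end{thm}

\subsection{The structure of the set of solutions}

\begin{thm}\label{th:branch}
Under the same assumptions, there is a time $T=T(\rho_0,u_0)\in[0,+\infty]$ with the following properties.
\begin{enumerate}[(i)]
\item For a.e. $t<T$, every global admissible solution satisfies $\mc H(t)=E_0$ and $u(t)\in\HH(\rho(t))$. Any two of them have the same velocity on $(0,T)$, almost everywhere on the set where both densities are positive.
\item If $T<+\infty$, let $\mc S$ be the set of global conservative solutions which are renormalised on $(T,+\infty)$. For every $\delta>0$, the elements of $\mc S$ have uncountably many different restrictions to $(T,T+\delta)$. The density and momentum of any global admissible solution are weak limits of those of elements of $\mc S$.
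\end{enumerate}
Every datum has either exactly one global admissible solution or uncountably many.
\end{thm}

The last assertion of (ii) holds more generally for all the relaxed solutions of Section \ref{s:relaxed}. Note that the initial datum is not perturbed in this approximation. If we accept an arbitrarily small excess of energy, the density can be taken renormalised from the start.

\begin{cor}\label{c:renorm}
For every datum and every $\veps>0$ there is a global pair $(\rho,u)$ which satisfies (a) and (b) with $c_{t,x}=\delta_{\rho(t,x)}$, and for which $\mc H=E_0+\veps$ almost everywhere.
\end{cor}

\subsection{Comparison with regular solutions}

\begin{thm}\label{th:ws}
Let $\Omega$ be $\R^d$ or $\T^d$, and assume (A). Let $(r,U,\nabla p)$ solve \eqref{eq:E} on $[0,S]$, with $S<+\infty$ and datum $(\rho_0,u_0)$. Assume that $r$, $1/r$, $U$, $\nabla r$, $\nabla U$ and $\nabla p$ are bounded, that $U\in C^1([0,S];L^2)$ and that $\nabla p\in L^\infty(0,S;L^2)$. Then every admissible solution coincides with $(r,U)$ on $(0,S)$ and is renormalised there. In particular, $T\geq S$.
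\end{thm}

The solutions of \cite{D,DF} with finite energy and $\nabla\Pi\in L^2$, and those of \cite{BF}, are of this type. Thus $T=+\infty$ for the small data of \cite{BF}, and the solution found there is the only admissible one. In presence of walls, weak-strong uniqueness fails already for constant density \cite{BSW}. The continuation statement of Theorem \ref{th:main} still provides a global solution which extends the regular one.

\subsection{A few comments on the main results}

\paragraph*{Free boundaries.}
Take $\rho_0=\mathbf 1_{D_0}$ in case (B). For a smooth moving domain $D(t)$ and a smooth velocity in it, conditions (a) and (b) with $\rho=\mathbf 1_{D(t)}$ are the free-boundary Euler equations, the pressure being spatially constant on each component of the empty region. A related weak formulation is used in \cite{LPS}. Theorem \ref{th:main} therefore continues a classical water wave in a tank beyond any singularity. For the solutions of $\mc S$, the liquid occupies at almost every time $t>T$ a measurable set of volume $|D_0|$. In the same way, two immiscible fluids keep their two densities.

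With vacuum, $u$ is defined only where $\rho>0$. For our solutions, incompressibility then takes the form $u(t)\in\HH(\rho(t))$ before $T$, and the form of the renormalised mass equation after $T$. No condition on the pressure is imposed beyond (a).

\paragraph*{Mixing before the branching time.}
We do not know whether the conservative solutions can always be chosen renormalised on $(0,T)$ as well. They can if $T=0$, or if Theorem \ref{th:ws} applies on all compact subintervals of $[0,T)$. What we cannot exclude is a flow which mixes different densities perfectly while its velocity remains uniquely determined. This is why (b) allows measures other than Dirac masses.

\paragraph*{Energy.}
All our energy balances are integrated in space. We do not claim a local energy inequality, and we do not propose a selection principle after $T$.

\section{Toolbox}\label{s:tools}

\subsection{Positive matrices}

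Consider a measure with values in the positive semidefinite matrices of size $1+d$, written in blocks as
\[
Z=\begin{pmatrix}\mu&j^{\mathsf T}\\ j&M\end{pmatrix}.
\]
We call $\mu$ its \emph{mass}, $j$ its \emph{flux} and $M$ its \emph{stress}. Positivity implies that
\begin{equation}\label{eq:schur}
j=v\mu\quad\text{for some }v,\qquad\qquad M\geq v^{\otimes2}\mu .
\end{equation}
A single positive semidefinite matrix with $\mu>0$ is a finite sum
\begin{equation}\label{eq:atoms}
Z=\sum_im_i\,(1,\xi_i)^{\otimes2},\qquad m_i>0,\quad\xi_i\in\R^d.
\end{equation}
Indeed, let $s_n\geq0$ be the eigenvalues of $M-v^{\otimes2}\mu$, with orthonormal eigenvectors $f_n$. One can take the $2d$ velocities $v\pm(ds_n/\mu)^{1/2}f_n$, each with mass $\mu/2d$.

\subsection{Forces and pressures}

We fix once and for all an exponent $1<q<d/(d-1)$.

\begin{lemma}\label{l:tools}
Let $\mc K\subset\Omega$ be compact.
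\begin{enumerate}[(i)]
\item A bounded set of measures supported in $\mc K$ is relatively compact in $W^{-1,q}$. Translations converge to the identity uniformly on compact subsets of $W^{-1,q}$.
\item A vector field $F\in W^{-1,q}$ supported in $\mc K$ equals $f+\dv R$ up to a gradient. Here $f$ and the symmetric matrix $R$ depend linearly on $F$, and $\|f\|_{L^2}+\|R\|_{L^1}\leq C_{\mc K}\|F\|_{W^{-1,q}}$.
\item Let $\Omega'$ be $\T^d$ or a smooth bounded connected domain. If $F\in W^{-2,q}(\Omega')$ vanishes on the divergence-free fields of $C_c^\infty(\Omega')$, then $F=\nabla p$, where $p\in W^{-1,q}(\Omega')$ depends linearly and continuously on $F$.
\end{enumerate}
\end{lemma}

\subsection{Separation of streams}

The next lemma turns a uniform mixture of streams, with velocities $\xi_i$ and volume fractions $\lambda_i$, into a pattern in which only one stream is present at most points. We denote by $\mathbf e_i$ the canonical basis of $\R^{N+1}$.

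\begin{lemma}\label{l:streams}
Let $\xi_0,\dots,\xi_N\in\R^d$ and $\lambda_0,\dots,\lambda_N\geq0$, with $\Lambda=\sum_i\lambda_i>0$. Let $Q\subset\R^{1+d}$ be an open cube and let $\delta'>0$. There are functions $w_i$ and vector fields $G_i$ in $C_c^\infty(Q)$ such that
\begin{gather*}
\sum_iw_i=0,\qquad\lambda_i+w_i\geq-\delta',\qquad\p_tw_i+\dv(w_i\xi_i+G_i)=0,\\
\|G_i\|_{L^\infty}+\|(\p_t+\xi_i\cdot\nabla)G_i\|_{L^\infty}+\sup_t\|w_i(t)\|_{W^{-1,q}}\leq\delta',
\end{gather*}
and such that the sets $A_i=\{\lambda+w=\Lambda\mathbf e_i\}$ cover $Q$ up to a set of measure at most $\delta'|Q|$.
\end{lemma}

The equation for $w_i$ implies that $\int w_i\dd x=0$ at each time, and that
\begin{equation}\label{eq:streammom}
\p_t(w_i\xi_i+G_i)+\dv\big(w_i\,\xi_i^{\otimes2}+\xi_i\odot G_i\big)=(\p_t+\xi_i\cdot\nabla)G_i .
\end{equation}

\section{Relaxed solutions}\label{s:relaxed}

\subsection{Definition and first properties}

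We shall restart solutions at times when several densities may coexist at one point, so we allow more general data. A non-negative measure $\mu$ on $[0,\rho^*]$ describes how the mass at a point is shared among the phases. It satisfies the \emph{volume constraint} if
\begin{equation}\label{eq:V}
\int a^{-1}\dd\mu(a)\leq1,\qquad\text{with equality and }\supp\mu\subset[\rho_*,\rho^*]\text{ in case (A)}.
\end{equation}
In particular $\mu(\{0\})=0$. We call $\int a^{-1}\dd\mu$ the \emph{volume fraction} of $\mu$. We attach to $\mu$ the probability measure
\begin{equation}\label{eq:c}
c=a^{-1}\mu+\Big(1-\int a^{-1}\dd\mu\Big)\delta_0,
\end{equation}
whose barycentre is the total mass of $\mu$.

A \emph{state} is a pair $(\mu_0,P_0)$. Here $(\mu_{0,x})_{x\in\Omega}$ is a weakly measurable family of measures satisfying \eqref{eq:V}, with total masses $\rho_0(x)\not\equiv0$, and $P_0$ is a vector field with $\int|P_0|^2/\rho_0\dd x<+\infty$. We put
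\[
e(\rho_0,P_0)=\sup_{\varphi\in\mc V}\int\Big(P_0\cdot\varphi-\frac12\rho_0|\varphi|^2\Big)\dd x .
\]
This is the kinetic energy of the orthogonal projection of $P_0/\rho_0$ onto $\HH(\rho_0)$.

In Sections \ref{s:relaxed}--\ref{s:separate} we fix a state and a number $E_0\geq e(\rho_0,P_0)$. The data of Section \ref{s:results} correspond to $\mu_0=\rho_0\delta_{\rho_0}$, $P_0=\rho_0u_0$ and $E_0=e(\rho_0,P_0)$. Let $K\subset[0,\rho^*]$ be the support of the measure $\int\mu_{0,x}\dd x$. The damping rate $\nu(a)=\alpha a^{\gamma-1}$ is continuous on $K$, and it is constant when $0\in K$.

\begin{defin}
For $0<S\leq+\infty$, let $\mc A_S$ be the set of Radon measures $Z$ on $[0,S)\times\Omega\times K$, with values in the positive semidefinite matrices of size $1+d$, such that:
\begin{enumerate}
\item[(R1)] $\mu=\mu_{t,x}\dd x\dd t$, where the measures $\mu_{t,x}$ satisfy \eqref{eq:V};
\item[(R2)] $M=M_t\dd t$, and $E(t)=\frac12\tr M_t(\Omega\times K)$ is bounded on bounded intervals;
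\item[(R3)] $\p_t\mu+\dv j=0$ and $\mu_{|t=0}=\mu_0$, with test functions $\psi(t,x)\beta(a)$, where $\psi$ belongs to $C_c^\infty([0,S)\times\overline\Omega)$ and $\beta$ to $C(K)$.
\end{enumerate}
\end{defin}

For $Z\in\mc A_S$ we integrate in the variable $a$ and set
\[
\rho=\int\!\dd\mu,\qquad P=\int\!\dd j,\qquad P_\nu=\int\nu\dd j,\qquad\overline M=\int\!\dd M,\qquad D(t)=\int_{\Omega\times K}\nu\dd\tr M_t .
\]
By \eqref{eq:schur}, both $P$ and $P_\nu$ belong to $L^\infty_{\rm loc}(L^2)$. The \emph{residual} of $Z$ is the functional on test fields
\[
\langle\mc R(Z),\varphi\rangle=-\int P_0\cdot\varphi(0)\dd x-\iint\big(P\cdot\p_t\varphi+(\rho g-P_\nu)\cdot\varphi\big)\dd x\dd t-\int\nabla\varphi:\dd\overline M .
\]
For $t>0$ it is $\p_tP+\dv\overline M+P_\nu-\rho g$, modulo gradients. The \emph{energy balance} of $Z$ is
\[
\mc H(Z)(t)=E(t)+\int_0^t\Big(D(s)-\int P\cdot g\dd x\Big)\dd s .
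\]
We say that $Z\in\mc A_S$ is a \emph{relaxed solution} on $(0,S)$ if $\mc R(Z)=0$ and $\mc H(Z)=E_0$ almost everywhere. The set of relaxed solutions on $(0,+\infty)$, with the vague topology, is denoted by $\mc X$. It is convex.

\begin{lemma}\label{l:basic}
Let $Z\in\mc A_S$.
\begin{enumerate}[(i)]
\item If $\mc H(Z)\leq E_0+1$, then $E(t)\leq C(1+t^2)$, with $C$ depending only on the data.
\item The map $t\mapsto\mu_t$ has a weakly-$*$ continuous representative. For every continuous $\beta\geq0$, the quantity $\iint\beta\dd\mu_{t,x}\dd x\in[0,+\infty]$ does not depend on $t$.
\item The space $\mc X$ is completely metrisable.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from the inequality $E(t)\leq E_0+1+C\int_0^t\sqrt E$.

For (ii), the continuity comes from (R3). Put $b=\int\beta\dd\mu_{t,x}$. The corresponding flux is bounded by $C\sqrt b\,(\int|v|^2\dd\mu_{t,x})^{1/2}$. If $\Omega\neq\R^d$, we test (R3) with a function of time only. If $\Omega=\R^d$, we use $\psi_R^2$, where $\psi_R$ is a standard cut-off at scale $R$. The quantity $(\int b\psi_R^2\dd x)^{1/2}$ then varies by $O(1/R)$ on bounded time intervals, and we let $R\to+\infty$.

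For (iii), let $\overline{\mc X}$ be the set of $Z\in\mc A_\infty$ with $\mc R(Z)=0$ and $\mc H(Z)\leq E_0$. By (i) and \eqref{eq:V}, it has locally bounded mass. Along a vaguely convergent sequence in $\overline{\mc X}$, the functions $\int\beta\dd\mu$ converge weakly-$*$ in $L^\infty$, and the fluxes $\int\beta\dd j$ weakly-$*$ in $L^\infty_{\rm loc}(L^2)$. Hence (R1)--(R3), the equation $\mc R=0$ and the work of $g$ pass to the limit. The terms $E$ and $D$, integrated against non-negative functions of time, are lower semicontinuous. Thus $\overline{\mc X}$ is compact and metrisable, and on it the functional $\int_0^\infty e^{-t}(E_0-\mc H(Z))\dd t$ is non-negative and upper semicontinuous. Its zero set $\mc X$ is therefore a $G_\delta$ set.
\end{proof}

Energy can be stored in an isotropic stress. Fix $a_0\in K$ and a function $0\leq\eta_0\in C_c^\infty(\Omega)$ with integral one, and put $\kappa=2\nu(a_0)$. For a locally bounded function $h(t)$, let $\mc B[h]$ be the matrix-valued measure with
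\[
\mu=0,\qquad j=0,\qquad M=\frac2d\,h(t)\,\eta_0(x)\,{\rm Id}\;\delta_{a_0}\dd x\dd t .
\]
The divergence of this stress is a gradient. Hence adding $\mc B[h]$ leaves $\mc R$ unchanged. It adds $h$ to $E$, and it adds $h+\kappa\int_0^th$ to $\mc H$. The equation $h+\kappa\int_0^th=F$ is solved by
\begin{equation}\label{eq:volterra}
h(t)=F(t)-\kappa\int_0^te^{-\kappa(t-s)}F(s)\dd s .
\end{equation}
Thus $\|h\|_{L^\infty}\leq2\|F\|_{L^\infty}$, and $h\geq e^{-\kappa t}F\geq0$ if $F$ is non-negative and non-decreasing.

\subsection{Existence}

\begin{lemma}\label{l:galerkin}
Let $f\in L^\infty(\R_+;L^2)$, with $f=0$ in case (B). There is $Z\in\mc A_\infty$ such that
\[
\mc R(Z)=f,\qquad\mc H(Z)(t)=e(\rho_0,P_0)+\int_0^t\!\!\int f\cdot\overline u\dd x\dd s\quad\text{for a.e. }t,
\]
where $\overline u=\int a^{-1}\dd j$ in case (A), and the last term is absent in case (B).
\end{lemma}

\begin{proof}
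Let $V_N\subset\mc V$ be increasing finite-dimensional spaces whose union is dense in $\mc V$ for the norm $\|\varphi\|_{L^2}+\|\nabla\varphi\|_{L^\infty}$. We look for $u_N(t)\in V_N$. Let $\Phi_N$ be its flow, let $\mu_N$ be $\mu_0$ transported by $\Phi_N$, and let $\rho_N$ be the corresponding density. We require, for all $\varphi\in V_N$,
\[
\int\Big[\Big(\rho_N+\frac1N\Big)(\p_tu_N+u_N\cdot\nabla u_N)+\Big(\int\nu\dd\mu_N+\frac{\nu(a_0)}N\Big)u_N-\rho_Ng-f\Big]\cdot\varphi\dd x=0,
\]
together with $\int(\rho_0+1/N)u_N(0)\cdot\varphi\dd x=\int P_0\cdot\varphi\dd x$. After the change of variables $x=\Phi_N(t,y)$ in the terms containing $\mu_N$, this is an ordinary differential equation for $(u_N,\Phi_N-{\rm id})$ in $V_N\times C_b$. Its right-hand side is locally Lipschitz, because the mass matrix is at least $1/N$ times the Gram matrix. Set
\[
Z_N=(1,u_N)^{\otimes2}\mu_N+\frac1N\,(0,u_N)^{\otimes2}\,\delta_{a_0}\dd x\dd t .
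\]
Taking $\varphi=u_N$ gives $\mc H(Z_N)(t)=E_N(0)+\int_0^t\int f\cdot u_N$. Moreover
\[
E_N(0)=\max_{\varphi\in V_N}\int\Big(P_0\cdot\varphi-\frac12\Big(\rho_0+\frac1N\Big)|\varphi|^2\Big)\dd x\;\nearrow\;e(\rho_0,P_0).
\]
So the solutions are global, and their energies are bounded on bounded intervals, uniformly in $N$. In particular $u_N/N\to0$ in $L^\infty_{\rm loc}(L^2)$. In case (A), we have $u_N=\int a^{-1}\dd j_N$. As in Lemma \ref{l:basic}, a subsequence of $Z_N$ converges vaguely to some $Z\in\mc A_\infty$ with $\mc R(Z)=f$.

Some energy may have escaped to the boundary or to infinity. Along a further subsequence, the marginals of $\tr M_N$ on $\R_+\times K$ converge. Their limit is the marginal of $\tr M$ plus a measure $L(\dd t,\dd a)\geq0$, whose time marginal has a locally bounded density. We add $d^{-1}\eta_0(x)\,{\rm Id}\,L\dd x$ to $M$. The residual does not change, and the energy identity now passes to the limit.
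\end{proof}

Taking $f=0$ and adding $\mc B[(E_0-e(\rho_0,P_0))e^{-\kappa t}]$, we see that $\mc X$ is not empty.

\subsection{Restarting, and the branching time}

The \emph{defect} of a relaxed solution is $\Delta(t)=E(t)-e(\rho(t),P(t))$. By \eqref{eq:schur} and the Cauchy--Schwarz inequality,
\[
E(t)\geq\frac12\iint|v|^2\dd\mu_{t,x}\dd x\geq\frac12\int\frac{|P|^2}\rho\dd x\geq e(\rho(t),P(t)).
\]
Hence $\Delta\geq0$. If $\Delta(t)=0$, all three inequalities are equalities, which means that
\begin{equation}\label{eq:mono}
Z_t=(1,u)^{\otimes2}\mu_t\qquad\text{with }u=P/\rho
\end{equation}
and that $u(t)\in\HH(\rho(t))$. When \eqref{eq:mono} holds, we say that $Z$ has a \emph{single velocity} at time $t$.

\begin{lemma}\label{l:restart}
Let $Z$ be a relaxed solution on $(0,S)$. For a.e. $s\in(0,S)$ there is $Z'\in\mc X$ which equals $Z$ on $(0,s)$ and satisfies $Z'\geq\mc B\big[\Delta(s)e^{-\kappa(t-s)}\mathbf 1_{t>s}\big]$.
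\end{lemma}

\begin{proof}
For a.e. $s$, the pair $(\mu_s,P(s))$ is a state, $\mc H(Z)(s)=E_0$, and the mass and momentum equations hold on $(0,s)$ with final values $\mu_s$ and $P(s)$. After time $s$ we continue with the measure given by Lemma \ref{l:galerkin} for this state, with $f=0$. The resulting element of $\mc A_\infty$ has zero residual, and its energy balance equals $E_0-\Delta(s)$ for $t>s$. Adding the stated multiple of $\mc B$ restores the value $E_0$.
\end{proof}

We define the \emph{branching time} by
\[
T=\sup\big\{t\geq0\ :\ \Delta=0\text{ a.e. on }(0,t)\text{ for every }Z\in\mc X\big\}.
\]

\begin{prop}\label{p:spare}
If $T<+\infty$, there is $Z^*\in\mc X$ with the following property. For every $t_1>T$ there is $h_*>0$ such that $Z^*\geq\mc B[h_*e^{-\kappa t}\mathbf 1_{t>t_1}]$.
\end{prop}

\begin{proof}
For each $n\geq1$, some element of $\mc X$ has a positive defect on a subset of $(T,T+1/n)$ of positive measure. We restart it at a time of this subset, by Lemma \ref{l:restart}, and call the result $Z_n$. Then $Z^*=\sum_n2^{-n}Z_n$ has the required property.
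\end{proof}

\section{Correction of small errors}\label{s:absorb}

Assume that $T<+\infty$, and fix $T<t_1<S<+\infty$. For $Y\in\mc A_S$ we define
\[
\err(Y)=\inf\Big\{\|f\|_{L^\infty(L^2)}+\|R\|_{L^\infty(\mc M)}\Big\}+\|\mc H(Y)-E_0\|_{L^\infty}.
\]
The infimum is over the decompositions $\mc R(Y)=f+\dv R$, with $R$ symmetric, in which $f$ and $R$ vanish for $t<t_1$. We put $\err(Y)=+\infty$ if there is no such decomposition, or if $\mc H(Y)-E_0$ does not vanish almost everywhere on $(0,t_1)$. The function $\err$ is convex. By Lemma \ref{l:tools}(ii), a force which is supported in a fixed compact subset of $(t_1,S)\times\Omega$ and is small in $L^\infty(W^{-1,q})$ makes a small contribution to it.

\begin{prop}\label{p:absorb}
There are $\sigma_0>0$ and $C>0$, depending on $t_1$, $S$ and the data, such that the following holds. If $Y\in\mc A_S$ and $\err(Y)<\sigma^2$ with $0<\sigma\leq\sigma_0$, there is a relaxed solution on $(0,S)$ of the form
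\[
(1-2\sigma)Y+Y',
\]
where $Y'\geq0$ has volume fraction at most $2\sigma$ and energy at most $C\sigma$.
\end{prop}

\begin{proof}
Write $\mc R(Y)=f+\dv R$, with $f$ and $R$ of norm less than $\sigma^2$. We first deal with $f$.

In case (A), we apply Lemma \ref{l:galerkin} with the force $-(1-2\sigma)f/\sigma$, extended by zero after $S$, and we add $\mc B[(E_0-e(\rho_0,P_0))e^{-\kappa t}]$. Call the result $Z^f$. The force has norm at most $\sigma$. Hence $Z^f$ has bounded energy on $(0,S)$, and $\mc H(Z^f)-E_0$ is $O(\sigma)$ and vanishes on $(0,t_1)$.

In case (B), let $V$ be the Newtonian potential of $f\mathbf 1_\Omega$, so that $\Delta_xV=f$ in $\Omega$. Then $f=\dv(\nabla V+\nabla V^{\mathsf T})$ up to a gradient. As $\Omega$ is bounded, this stress is $O(\sigma^2)$ in $L^\infty(L^1(\Omega))$. We include it in $R$, so that now $f=0$, and we put $Z^f=Z^*$.

In both cases, let $Z^R\geq0$ have zero mass, zero flux and stress $(|R|\,{\rm Id}-R)\delta_{a_0}$, where $|R|$ is the total variation of $R$. Its energy is $O(\sigma^2)$. The measure
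\[
Z''=(1-2\sigma)(Y+Z^R)+\sigma Z^f+\sigma Z^*
\]
belongs to $\mc A_S$ and has zero residual. The function $F=E_0-\mc H(Z'')$ is $O(\sigma^2)$ and vanishes on $(0,t_1)$. The same is true of the function $h$ given by \eqref{eq:volterra}. By Proposition \ref{p:spare}, we have $\sigma Z^*+\mc B[h]\geq0$ on $(0,S)$ when $\sigma$ is small. Then $Z''+\mc B[h]$ is the required relaxed solution.
\end{proof}

\section{Separation of the phases}\label{s:separate}

We still assume that $T<+\infty$. Let $\vartheta_k\in C_c(\Omega)$ be non-negative functions increasing to $1$. For integers $k>T$ we set
\[
J_k(Z)=\int_T^k\!\!\int_\Omega\vartheta_k\Big[\Big(\int a\dd\mu_{t,x}-\rho^2-\frac{|P|^2}\rho\Big)\dd x+\dd\tr\overline M_t\Big]\dd t .
\]
The quantity $\int a\dd\mu-\rho^2$ is the variance of the probability measure \eqref{eq:c}, and $\tr\overline M-|P|^2/\rho$ is a non-negative measure. Hence $J_k\geq0$. All the $J_k$ vanish if and only if
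\begin{equation}\label{eq:pure}
Z_t=(1,u)^{\otimes2}\,\rho\,\delta_\rho\qquad\text{for a.e. }t>T .
\end{equation}
The terms of $J_k$ which are linear in $Z$ are continuous on $\mc X$, and the other two are concave. Thus $J_k$ is upper semicontinuous. This section is devoted to the following statement.

\begin{prop}\label{p:dense}
For every $k>T$ and every $\veps>0$, the open set $\{J_k<\veps\}$ is dense in $\mc X$.
\end{prop}

\subsection{Preliminaries}

Fix $Z\in\mc X$, a number $\veps\in(0,1)$ and a neighbourhood of $Z$. All the measures below have uniformly locally bounded mass. We may thus assume that the neighbourhood is defined by finitely many smooth test functions, supported in $\{t<S-2\}$ for some $S>k+2$. We shall find in it an element with $J_k\leq C\veps$, where $C$ depends only on $k$, $S$ and the data. Choose
\[
T<t_1<t_2<t_3<\min\{k,T+\veps\}.
\]

We first make sure that very light phases carry little energy. Suppose that $0\in K$. Then $\nu$ is constant, and $0$ is not isolated in $K$, since $\mu_0$ does not charge it. We move the part of $M$ carried by $\{a=0\}$ to a small positive value of $a$ in $K$. This gives another element of $\mc X$, as close to $Z$ as we wish, which we rename $Z$. In all cases we can now fix $a_*\in(0,1)$ such that
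\begin{equation}\label{eq:light}
\tr M\big((0,S)\times\Omega\times[0,2a_*]\big)\leq\veps .
\end{equation}

We put $Y_0=Z$ and construct $Y_1,\dots,Y_4\in\mc A_S$. The parameters of each step are chosen after those of the previous steps. At the $n$-th step we show that they can be chosen so that
\begin{equation}\label{eq:goal}
Y_n-Y_{n-1}\ \text{ and }\ \big(\err(Y_n)-\err(Y_{n-1})\big)_+\ \text{ are arbitrarily small},
\end{equation}
the former in the vague sense.

The first two steps use changes of time. For $Y\in\mc A_S$ and a smooth increasing map $\tau$, equal to the identity on $[0,t_1]$, let $Y^\tau$ have the blocks $\mu_{\tau(t)}$, $\tau'j_{\tau(t)}$ and $\tau'^2M_{\tau(t)}$. Conditions (R1)--(R3) are preserved. A direct computation gives
\begin{align}
\mc R(Y^\tau)&=\tau'^2\,\mc R(Y)\circ\tau+\tau''P\circ\tau+\tau'(1-\tau')\,P_\nu\circ\tau+(\tau'^2-1)\,(\rho\circ\tau)\,g,\label{eq:Rtau}\\
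\mc H(Y^\tau)&=\mc H(Y)\circ\tau+(\tau'^2-1)\,E\circ\tau+\int_0^t\tau'(\tau'-1)\,D\circ\tau\dd s .\label{eq:Htau}
\end{align}

\subsection{Bringing every phase everywhere}

Let $t_1<t'<t_2$. Choose $\tau$ as above, with $\tau'>0$ on $[0,t')$ and $\tau'=0$ after $t'$. At time $t'$ the measure $Z^\tau$ comes to rest, with mass $\widehat\mu=\mu_{\tau(t')}$. By Lemma \ref{l:basic}(ii), $\widehat\mu$ charges $\Omega\times O$ for every non-empty open subset $O$ of $K$.

Let $(B_n\times O_n)_n$ be a countable base of non-empty open sets of $\Omega\times K$. For each $n$, choose a point of $\supp\widehat\mu$ in $\Omega\times O_n$. As $\Omega$ is connected, there is a divergence-free field $v_n\in C_c^\infty((t',t_2)\times\Omega)$ whose flow carries the spatial position of this point into $B_n$. To obtain it, join the two positions by a smooth path and cut off, near the moving point, an antisymmetric potential of its velocity.

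Let $Y^{(n)}$ equal $Z^\tau$ up to time $t'$. Afterwards let $Y^{(n)}=(1,v_n)^{\otimes2}\mu^{(n)}$, where $\mu^{(n)}$ is $\widehat\mu$ transported by $v_n$. Then $Y^{(n)}\in\mc A_S$. Its residual is a force in $L^\infty(L^2)$ which vanishes before $t_1$. Indeed, it is given by \eqref{eq:Rtau} before $t'$, and it equals
\[
\rho^{(n)}(\p_tv_n+v_n\cdot\nabla v_n-g)+v_n\int\nu\dd\mu^{(n)}
\]
after $t'$. The momentum tends to zero on both sides of $t'$.

Let $Y^m$ be a convex combination of all the $Y^{(n)}$, with positive weights which decay so fast that the energies and the forces are summable. We set
\[
Y_1=(1-\theta)Z+\theta Y^m .
\]
As $\theta\to0$ we obtain \eqref{eq:goal}. The residual of $Y_1$ is a force in $L^\infty(L^2)$, and
\begin{equation}\label{eq:everywhere}
\text{for every }t\in[t_2,S),\text{ the mass of }Y_1\text{ charges every non-empty open subset of }\Omega\times K.
\end{equation}

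\subsection{Smoothing in time}

Let $I=[t_2,S-1]$, and let $\zeta\in C_c^\infty((t_1,S))$ equal $1$ on $I$. Let $\phi\in C_c^\infty((-1,1))$ be an even probability density with $\phi(0)>0$. We put
\[
Y_2=\int Y_1^{\tau_s}\,\phi(s)\dd s,\qquad\tau_s(t)=t+\veps_1s\,\zeta(t).
\]
Formulas \eqref{eq:Rtau} and \eqref{eq:Htau} give \eqref{eq:goal} as $\veps_1\to0$. The residual of $Y_2$ is again a force $f\in L^\infty(L^2)$. On $I$, the measure $Y_2$ is the convolution of $Y_1$ in time with the rescaled kernel $\phi_{\veps_1}$. In particular its density and momentum satisfy
\begin{equation}\label{eq:dt}
\p_t\rho\in L^\infty(I\times\Omega),\qquad\p_tP\in L^\infty(I;L^2).
\end{equation}

\subsection{Local smoothing in space}

In this subsection $\mu$, $j$, $M$, $\rho$ and $P$ refer to $Y_2$, and constants may depend on all the previous choices.

\subsubsection*{The random exchange}
Let $\psi\in C_c^\infty(\Omega)$ take values in $[0,1]$ and equal $1$ near $\supp\vartheta_k$. Let $\zeta_1$ be a smooth function with values in $[0,1]$, supported in the interior of $I$ and equal to $1$ near $[t_3,k]$. Let $\omega$ be smooth and non-decreasing, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[3/4,+\infty)$. For small $y\in\R^d$ we define
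\[
\chi_y(t,x)=\Big[\zeta_1(t)\;\omega\big(\psi(x+y/2)-\|\nabla\psi\|_{L^\infty}|y|\big)\Big]^2 .
\]
This will be the probability that the content of the point $x$ is sent to $x+y$. The functions $\chi_y$ are bounded in every $C^n$. They are supported in a fixed compact set, and they equal $1$ on a fixed neighbourhood of $[t_3,k]\times\supp\vartheta_k$. Moreover
\begin{equation}\label{eq:chi}
\chi_y(t,x-y)=\chi_{-y}(t,x),\qquad\chi_{ry}\geq\chi_y\quad(0\leq r\leq1),\qquad|\nabla_{t,x}\chi_y|\leq C\sqrt{\chi_y}.
\end{equation}
The second property holds because the argument of $\omega$ does not decrease when $y$ is replaced by $ry$.

Let $z$ be uniformly distributed in the ball of radius $\veps_2$, let $r$ be independent of $z$ and uniform in $(0,1)$, and put $y=rz$. We write $\EE$ for the expectation, and $\mathsf s_yF(x)=F(x-y)$. Set
\[
\Theta=(\Theta_0,\Theta')=\int_r^1\nabla_{t,x}\chi_{r'z}\dd r',\qquad\widehat z=(0,z),\qquad A={\rm Id}+\frac{\widehat z\otimes\Theta}{\chi_y},
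\]
with $A={\rm Id}$ where $\chi_y=0$. By \eqref{eq:chi}, we have $|\Theta|\leq C\sqrt{\chi_y}$. We define the positive measure
\[
Y_3=(1-\EE\chi_y)\,Y_2+\EE\,\mathsf s_y\big(\chi_y\,AY_2A^{\mathsf T}\big).
\]
Expanding the product, we get
\begin{equation}\label{eq:Y3}
Y_3=Y_2+\EE(\mathsf s_y-1)(\chi_yY_2)+W,\qquad
W=\EE\,\mathsf s_y\Big(\widehat z\odot Y_2\Theta+\frac{\Theta\cdot Y_2\Theta}{\chi_y}\,\widehat z^{\,\otimes2}\Big).
\end{equation}
The measure $W$ has zero mass. Its flux is $W_j=\EE\,\mathsf s_y\big(z(\Theta_0\mu+\Theta'\cdot j)\big)$. Its stress $W_M$ has total variation $O(\veps_2)$, uniformly in time.

\subsubsection*{Conservation of the phases}
The law of $y$ is even, so the first identity in \eqref{eq:chi} gives $\EE\,\mathsf s_y\chi_y=\EE\chi_y$. At each point, the mass of $Y_3$ is therefore an average of the measures $\mu_{t,x'}$. This proves (R1).

Put $n_y=\p_t\chi_y\,\mu+\nabla\chi_y\cdot j$. The second term in \eqref{eq:Y3} contributes $\EE(\mathsf s_y-1)n_y$ to the left-hand side of the continuity equation. On the other hand, $\p_r\mathsf s_{rz}=-z\cdot\nabla\mathsf s_{rz}$. Exchanging the integrals in $r$ and $r'$, we find
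\[
\dv W_j=\EE\int_0^1\!\!\int_0^{r'}z\cdot\nabla\,\mathsf s_{rz}\,n_{r'z}\dd r\dd r'=\EE\,(1-\mathsf s_y)\,n_y .
\]
The two contributions cancel. Hence (R3) holds and $Y_3\in\mc A_S$.

\subsubsection*{The errors}
Take a smooth connected domain $\Omega'\Subset\Omega$ containing the spatial supports of the $\chi_y$ in a fixed compact subset; on the torus, take $\Omega'=\Omega$. By \eqref{eq:dt} and Lemma \ref{l:tools}(i), the distributions
\[
\big(\rho g+f-\p_tP-P_\nu-\dv\overline M\big)(t),\qquad t\in I,
\]
lie in a compact subset of $W^{-2,q}(\Omega')$, after discarding a null set of times. By Lemma \ref{l:tools}(iii) they are gradients $\nabla p(t)$, with $p(t)$ in a compact subset of $W^{-1,q}(\Omega')$. It follows that, modulo gradients,
\[
\mc R(Y_3)-\mc R(Y_2)=\EE(\mathsf s_y-1)F_y-g\,\EE(\mathsf s_y-1)(\chi_y\rho)+\p_t\!\int\!\dd W_j+\int\nu\dd W_j+\dv\!\int\!\dd W_M,
\]
where the integrals are in the variable $a$ and
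\[
F_y=\chi_y(\rho g+f)+\p_t\chi_y\,P+\overline M\,\nabla\chi_y+p\,\nabla\chi_y .
\]
The distributions $F_y(t)$ and $\chi_y\rho(t)$ stay in a compact subset of $W^{-1,q}$. Hence the first two terms tend to $0$ in $L^\infty(W^{-1,q})$ as $\veps_2\to0$. The next two are $O(\veps_2)$ in $L^\infty(L^2)$, by \eqref{eq:dt}. The last one is the divergence of a symmetric stress of size $O(\veps_2)$.

The term $\EE(\mathsf s_y-1)(\chi_yY_2)$ has zero integral in $x$, so it changes neither $E$ nor $D$. It changes the work of $g$ by $O(\veps_2)$, and the contribution of $W$ to $\mc H$ is $O(\veps_2)$ too. This proves \eqref{eq:goal} for $Y_3$.

Finally, the law of $y$ has the density $|B_{\veps_2}|^{-1}\int_{|y|/\veps_2}^1r^{-d}\dd r$ on the ball $B_{\veps_2}$. Thus, on a neighbourhood of $[t_3,k]\times\supp\vartheta_k$,
\begin{equation}\label{eq:conv}
Y_3=Y_1*\mf k,
\end{equation}
where $\mf k(t,x)$ is a compactly supported probability density. It is lower semicontinuous, and it is positive near the origin.

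\subsection{Replacing the mixture by separate streams}

\subsubsection*{Freezing the coefficients}
We write $X=(t,x)$. Cover $[t_3,k]\times\supp\vartheta_k$ by finitely many cubes $Q$ of a grid of mesh $\ell$, so small that \eqref{eq:conv} holds on them. Set
\[
\mf k_Q(X')=\inf_{X\in\overline Q}\mf k(X-X'),\qquad Z_Q=\int\mf k_Q(X')\,Y_1(\dd X',\cdot),\qquad\Lambda=\int\mf k_Q\dd X' .
\]
Then $Z_Q$ is a positive matrix-valued measure on $K$, with blocks $\mu_Q$, $j_Q=v\mu_Q$ and $M_Q$. Its volume fraction is at most $\Lambda$, with equality in case (A). By \eqref{eq:everywhere}, $\supp\mu_Q=K$ when $\ell$ is small. Since $\mf k$ is lower semicontinuous,
\[
\delta_\ell:=\int\Big(\mf k(X)-\inf_{|X'-X|\leq\ell\sqrt{d+1}}\mf k(X')\Big)\dd X\longrightarrow0\qquad\text{as }\ell\to0 .
\]
On $Q$ we have $Y_3=Z_Q\dd X+Y^r$, with $Y^r\geq0$. The remainder $Y^r$ has volume fraction at most $1-\Lambda\leq\delta_\ell$, and its stress has total mass at most $C\delta_\ell$ on the union of the cubes. We fix $\ell$ with $\delta_\ell\leq\veps a_*/2$, and we put $\eta=\veps a_*/2$.

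\subsubsection*{The streams}
Let $0<\delta\leq a_*$. For each $Q$ we divide $K$ into finitely many Borel cells $K_l$, of diameter at most $\delta$ and with $\mu_Q(K_l)>0$, in such a way that
\begin{equation}\label{eq:vhat}
\int|v-\widehat v|^2\dd\mu_Q\leq\delta^2 .
\end{equation}
Here $\widehat v$ is, on each cell, the $\mu_Q$-average of $v$ on that cell. To do this, take a fine dyadic partition and attach each $\mu_Q$-null cell to a nearby cell of positive measure. This is possible because $\supp\mu_Q=K$.

We decompose each matrix $Z_Q(K_l)$ as in \eqref{eq:atoms}, and we number all the resulting terms $m_i(1,\xi_i)^{\otimes2}$ by $i=1,\dots,N$. If the $i$-th term comes from $K_l$, we put
\[
\pi_i=\frac{\mu_Q|_{K_l}}{\mu_Q(K_l)},\qquad\varrho_i=\Big(\int a^{-1}\dd\pi_i\Big)^{-1},\qquad\lambda_i=\frac{m_i}{\varrho_i}.
\]
The number $\varrho_i>0$ lies in the convex hull of $K_l$, and $\sum_{i\geq1}\lambda_i$ is the volume fraction of $Z_Q$. If $\lambda_0:=\Lambda-\sum_{i\geq1}\lambda_i$ is positive, we represent the vacuum by one more stream, with $\xi_0=0$ and $\varrho_0=0$. Otherwise we omit the index $0$.

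We apply Lemma \ref{l:streams} with $\delta'\leq\frac12\eta\min_i\lambda_i$, and we set
\[
n_i=\lambda_i+(1-\eta)w_i\geq\frac{\eta\lambda_i}2,\qquad\Gamma_i=(1-\eta)G_i+\lambda_i\,(v-\widehat v)(a).
\]
We have $\sum_in_i=\Lambda$. We define $Y_4$ by replacing $Z_Q$, on each cube, with the positive measure
\begin{equation}\label{eq:Zt}
\widetilde Z_Q=\sum_{i\geq1}\varrho_i\,n_i\,\Big(1,\;\xi_i+\frac{\Gamma_i}{n_i}\Big)^{\otimes2}\,\pi_i .
\end{equation}
Its blocks are
\begin{align*}
\widetilde\mu&=\mu_Q+(1-\eta)\sum_{i\geq1}\varrho_iw_i\,\pi_i,\\
\widetilde j&=j_Q+(1-\eta)\sum_{i\geq1}\varrho_i(w_i\xi_i+G_i)\,\pi_i,\\
\widetilde M&=\widehat M_Q+(1-\eta)\sum_{i\geq1}\varrho_i\big(w_i\,\xi_i^{\otimes2}+\xi_i\odot G_i\big)\pi_i+\mc E,
\end{align*}
where
\[
\widehat M_Q=\sum_{i\geq1}m_i\,\xi_i^{\otimes2}\pi_i,\qquad
\mc E=\sum_{i\geq1}\Big(m_i\,\xi_i\odot(v-\widehat v)+\frac{\varrho_i}{n_i}\,\Gamma_i^{\otimes2}\Big)\pi_i .
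\]
The measure $\widehat M_Q$ gives each cell the same mass as $M_Q$.

The volume fraction of $\widetilde Z_Q$ is $\sum_{i\geq1}n_i\leq\Lambda$, with equality in case (A). The changes of mass and flux are compactly supported in $Q$, and they satisfy the continuity equation by Lemma \ref{l:streams}. Hence $Y_4\in\mc A_S$.

\subsubsection*{The errors}
From now on, $o(1)$ denotes a quantity which tends to $0$ when first $\delta'\to0$ and then $\delta\to0$. By \eqref{eq:vhat} and the lower bound on $n_i$,
\begin{equation}\label{eq:Gamma}
\sum_{i\geq1}\frac{\varrho_i}{n_i}\int|\Gamma_i|^2\dd\pi_i\leq\frac{4\delta^2}\eta+C_*\delta'^2=o(1),
\end{equation}
where $C_*$ depends on the streams but not on $\delta'$. The first part of $\mc E$ has mass at most $C\delta\,(\tr M_Q(K))^{1/2}$. Hence $|\mc E|(K)=o(1)$, uniformly on $Q$.

Put $\nu_i=\int\nu\dd\pi_i$. By \eqref{eq:streammom}, the replacement on $Q$ changes the residual by
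\[
(1-\eta)\sum_{i\geq1}\varrho_i\Big[(\p_t+\xi_i\cdot\nabla)G_i+\nu_i(w_i\xi_i+G_i)-w_i\,g\Big]+\dv\big(\mathbf 1_Q\,\mc E(K)\big).
\]
The sum is $o(1)$ in $L^\infty(W^{-1,q})$, and the last stress is $o(1)$ in $L^\infty$.

Since $\int w_i\dd x=0$ and $\widehat M_Q(K)=M_Q(K)$, the energy $E$ changes by $o(1)$, uniformly in time. So does $D$, because $\nu$ is uniformly continuous and the cells are small. So does the work of $g$, because $g$ is $C^1$. The same observations show that $Y_4-Y_3$ is $o(1)$ against any smooth test function. This proves \eqref{eq:goal} for $Y_4$.

\subsection{End of the argument}

By \eqref{eq:goal}, we can make $Y_4$ as close to $Z$ as we wish, with $\err(Y_4)<\sigma^2$, where $\sigma\leq\min\{\sigma_0,\veps a_*\}$ is as small as we wish. We may also assume that $\theta$ is so small that \eqref{eq:light} holds for $Y_1$, with $2\veps$ in place of $\veps$.

Proposition \ref{p:absorb} gives a relaxed solution $(1-2\sigma)Y_4+Y'$ on $(0,S)$. Restarting it at a time in $(S-1,S)$, we obtain $Z'\in\mc X$ in the prescribed neighbourhood of $Z$. It remains to estimate $J_k(Z')$.

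For any function $\widetilde\rho$ with values in $[0,\rho^*]$ and any $U\in L^2$, we have
\begin{equation}\label{eq:compare}
\int a\dd\mu-\rho^2\leq\int(a-\widetilde\rho\,)^2\dd c,\qquad
\tr\overline M-\frac{|P|^2}\rho\leq\tr\overline M-2U\cdot P+\rho|U|^2 .
\end{equation}
The right-hand sides are linear in $c$ and in $Z$, so we can estimate each part of $Z'$ separately. For any positive part, the last expression is at most $2\tr\overline M+2\rho|U|^2$.

On the set $A_i\subset Q$ of Lemma \ref{l:streams} we choose $\widetilde\rho=\varrho_i$. On the same set we choose $U=\xi_i$ if $\varrho_i\geq a_*$, and $U=0$ otherwise. Elsewhere we put $\widetilde\rho=0$ and $U=0$. Integrating $\lambda_i+w_i$ over $Q$ gives $\Lambda|A_i|\leq(\lambda_i+\delta')|Q|$, whence $|A_i|\leq3\lambda_i|Q|$. Therefore
\begin{equation}\label{eq:U}
\iint|U|^2\dd x\dd t\leq\frac3{a_*}\sum_Q|Q|\,\tr M_Q(K)\leq\frac C{a_*}.
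\end{equation}
The contributions to $J_k(Z')$ are the following.
\begin{itemize}
\item Outside the cubes only the times $T<t<t_3$ matter. They contribute at most $C\veps$.
\item By \eqref{eq:U}, the parts $Y^r$ and $Y'$, including the vacuum which accompanies them, contribute at most $C(\delta_\ell+\sigma)/a_*\leq C\veps$.
\item The corrections $\Gamma_i/n_i$ to the velocities in \eqref{eq:Zt} contribute $o(1)$, by \eqref{eq:Gamma}. We ignore them in the next three items, at the cost of a factor $2$.
\item The part of $Q$ outside the sets $A_i$ has measure at most $\delta'|Q|$, so the streams contribute $o(1)$ there.
\item On $A_i$, each stream $i'\neq i$ has volume fraction $\eta\lambda_{i'}$. Together these streams contribute at most $C\eta/a_*\leq C\veps$.
\item On $A_i$, the densities in the stream $i$ are within $\delta$ of $\widetilde\rho$. Its velocity equals $U$ if $\varrho_i\geq a_*$. If $0<\varrho_i<a_*$, its cell lies in $[0,2a_*]$, and its velocity contributes at most $\varrho_i|\xi_i|^2|A_i|\leq3m_i|\xi_i|^2|Q|$. The sum of these last terms is at most $3\sum_Q|Q|\tr M_Q([0,2a_*])\leq6\veps$.
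\end{itemize}
Thus $J_k(Z')\leq C\veps+o(1)$, and Proposition \ref{p:dense} is proved.\qed

\section{Global existence: proof of Theorems \ref{th:main} and \ref{th:branch}}\label{s:proof}

\subsection{Relaxed solutions with a single velocity}

Consider any state and any $E_0\geq e(\rho_0,P_0)$. By the definition of $T$, every $Z\in\mc X$ has a single velocity at a.e. $t<T$. If $T<+\infty$, then Lemma \ref{l:basic}(iii), Proposition \ref{p:dense} and Baire's theorem show that
\[
\mc G=\bigcap_{k>T}\ \bigcap_{n\geq1}\ \{J_k<1/n\}
\]
is a dense $G_\delta$ subset of $\mc X$. Its elements satisfy \eqref{eq:pure}. If $T=+\infty$, we put $\mc G=\mc X$. In both cases $\mc G$ is not empty, and its elements have a single velocity at almost every time.

Now let $Z\in\mc X$ have a single velocity at almost every time. Then $P=\rho u$ and $\overline M=\rho u\otimes u$. Moreover $\int\nu\dd\mu=\alpha\rho^\gamma$: this is obvious for $\gamma=1$, and it follows from the equality in \eqref{eq:V} for $\gamma=0$. Hence $\mc R(Z)=0$ is condition (a) of Definition \ref{d:adm}, and $\mc H(Z)$ is the function in condition (c). By dominated convergence, (R3) extends to the bounded function $\beta(a)/a$, for any Lipschitz $\beta$ with $\beta(0)=0$. This gives (b), with $c$ defined by \eqref{eq:c}.

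\subsection{Proof of Theorem \ref{th:main} and of Corollary \ref{c:renorm}}

For the state $(\rho_0\delta_{\rho_0},\rho_0u_0)$ and $E_0=\frac12\int\rho_0|u_0|^2$, each element of $\mc G$ gives a global conservative solution. This proves existence.

Next, let $(\rho,u)$ be admissible on $(0,S)$, with $S<+\infty$, and put $\mu=a\,c$. The energy is bounded, and its essential limit $E_S$ as $t\nearrow S$ exists, by (c). The measures $\mu_t$ converge weakly-$*$ to some $\mu_S$. Along a sequence of times avoiding a null set, $\rho u$ converges weakly in $L^2$ to some $P_S$. By lower semicontinuity, $(\mu_S,P_S)$ is a state and $e(\rho_S,P_S)\leq E_S$. We continue the solution with an element of the set $\mc G$ associated with this state and with the energy $E_S$. Conditions (a) and (b) hold across the time $S$, and $\mc H$ remains equal to $\mc H(S^-)$ afterwards. So the extension is admissible.

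If $g=0$, condition (c) gives $E'\leq-2\alpha(\rho^*)^{\gamma-1}E$ in the sense of distributions, with $E(0^+)\leq E_0$. This implies the decay estimate.

Finally, replace $E_0$ with $E_0+\veps$. The element of $\mc X$ constructed after Lemma \ref{l:galerkin} then has $\Delta(t)\geq\veps e^{-\kappa t}$. Hence the branching time is $0$, and any element of $\mc G$ proves Corollary \ref{c:renorm}.\qed

\subsection{Proof of Theorem \ref{th:branch}}

Let $(\rho,u)$ be a global admissible solution, and put $\mu=a\,c$. The proof of Lemma \ref{l:basic}(ii) shows that $\mu$ is carried by $K$. Let $h$ be given by \eqref{eq:volterra} with $F=E_0-\mc H$, which is non-negative and non-decreasing. Then
\[
Z=(1,u)^{\otimes2}\mu+\mc B[h]
\]
belongs to $\mc X$, and its defect is at least $h\geq e^{-\kappa t}F$. Hence, for a.e. $t<T$, we have $F(t)=0$ and $u(t)\in\HH(\rho(t))$. The average of two such measures also belongs to $\mc X$, so it has a single velocity before $T$. This forces the two velocities to agree wherever both densities are positive, and proves (i).

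Suppose that $T<+\infty$. The elements of $\mc G$ give solutions in $\mc S$, and $\mc G$ is dense in $\mc X$. This proves the approximation statement in (ii). Next, for $Z\in\mc G$, consider the closed set of those elements of $\mc X$ which agree with $Z$ on $(T,T+\delta)$. It has empty interior: $Z^*$ has a positive defect which comes from $\mc B$, so it does not have a single velocity on that interval, and any convex combination giving positive weight to $Z^*$ leaves the set. By Baire's theorem, countably many such sets cannot cover $\mc G$. Since $Z$ is determined on $(T,T+\delta)$ by $(\rho,\rho u)$, through \eqref{eq:pure}, item (ii) follows.

It remains to consider the case in which $T=+\infty$ and there are two different admissible solutions. All convex combinations of the corresponding elements of $\mc X$ then have a single velocity. They give uncountably many admissible solutions.\qed

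\section{Weak-strong uniqueness: proof of Theorem \ref{th:ws}}\label{s:ws}

We use the relative energy method, as in \cite{L,BDS,W2}. Let $(\rho,u)$ be admissible, and set
\[
\mf E(t)=\frac12\int\rho\,|u-U|^2\dd x,\qquad V=\int(a-r)^2\dd c_{t,x}\geq(\rho-r)^2 .
\]
The function $r$ is Lipschitz in time and space, with $\p_tr+U\cdot\nabla r=0$. Condition (b) and the equation $\dv u=0$ therefore give
\[
\p_tV+\dv(Vu)=-2(\rho-r)\,(u-U)\cdot\nabla r,\qquad V_{|t=0}=0 .
\]
We test this equation with $\psi_R^2$, as in Lemma \ref{l:basic}, taking $\psi_R=1$ on the torus. As $V$ is bounded and $u\in L^\infty(L^2)$, we obtain
\[
\Big(\int V(t)\,\psi_R^2\dd x\Big)^{1/2}\leq C\int_0^t\|u-U\|_{L^2}\dd s+\frac CR .
\]
Letting $R\to+\infty$ yields
\begin{equation}\label{eq:Vbound}
\|(\rho-r)(t)\|_{L^2}^2\leq\int V(t)\dd x\leq C\int_0^t\mf E\dd s .
\end{equation}

By mollification and truncation, we may use $U$ as a test field in (a), and $|U|^2/2$ as a test function in the mass equation. On $\R^d$, the divergence created by the truncation is removed with Bogovski\u\i's operator on an annulus. Combining these two identities with (c), we get, for a.e. $t$,
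\[
\mf E(t)\leq-\int_0^t\!\!\int(u-U)\cdot\Big(\rho\,(\p_tU+u\cdot\nabla U-g)+\alpha\rho^\gamma u\Big)\dd x\dd s .
\]
We insert the equation $\p_tU+U\cdot\nabla U-g=-r^{-1}\nabla p-\alpha r^{\gamma-1}U$, and we use that $\int(u-U)\cdot\nabla p\dd x=0$. The right-hand side becomes the space-time integral of
\[
(u-U)\cdot\Big(-\rho\,(u-U)\cdot\nabla U-\alpha\rho^\gamma(u-U)+\Big(\frac\rho r-1\Big)\nabla p+\alpha\big(\rho r^{\gamma-1}-\rho^\gamma\big)U\Big).
\]
This expression is at most $C(|u-U|^2+|\rho-r|^2)$. Together with \eqref{eq:Vbound}, we find $\mf E(t)\leq C\int_0^t\mf E\dd s$. By Gr\"onwall's lemma, $\mf E=0$, and then $V=0$. Thus $(\rho,u)=(r,U)$ and $c=\delta_r$ on $(0,S)$. The inequality $T\geq S$ now follows from Theorem \ref{th:branch}(ii).\qed

\appendix
\section{Appendix: proof of the technical lemmas}

\begin{proof}[Proof of Lemma \ref{l:tools}]
The conjugate exponent $q'$ is larger than $d$, so the restriction map from $W^{1,q'}$ to $C(\mc K)$ is compact. Its adjoint is compact too. Translations are isometries of $W^{-1,q}$ and are strongly continuous. This proves (i).

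For (ii), let $\phi$ be a smooth radial probability density supported in a small ball, and let $\mc N$ be the Newtonian kernel. By the mean value property, $\mc N-\mc N*\phi$ is supported in the same ball. Put
\[
f=F*\phi,\qquad V=F*(\mc N-\mc N*\phi),\qquad R=\nabla V+\nabla V^{\mathsf T}.
\]
Then $\dv R=F-f+\nabla\dv V$. The Calder\'on--Zygmund theorem gives $\|V\|_{W^{1,q}}\leq C\|F\|_{W^{-1,q}}$. Since $f$ and $V$ are supported in a fixed compact set, the estimate follows.

For (iii) we use Bogovski\u\i's operator $\mf B$; see \cite[Section III.3]{Ga}. It is a linear right inverse of the divergence on functions with zero mean. It is bounded from $W^{1,q'}_0(\Omega')$ to $W^{2,q'}_0(\Omega')$, and it preserves $C_c^\infty(\Omega')$. On the torus we take instead the gradient of the inverse Laplacian. Fix $\psi_0\in C_c^\infty(\Omega')$ with integral one, and define $\langle p,\psi\rangle=-\langle F,\mf B(\psi-\psi_0\int\psi)\rangle$. For $\varphi\in C_c^\infty(\Omega')$, the field $\varphi-\mf B\dv\varphi$ is divergence-free. Hence $\langle\nabla p,\varphi\rangle=\langle F,\varphi\rangle$.
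\end{proof}

\begin{proof}[Proof of Lemma \ref{l:streams}]
We argue by induction on the number of positive $\lambda_i$. If there is only one, we take $w=0$ and $G=0$.

Otherwise we may assume, after renumbering, that $\lambda_0>0$ and $\lambda_1>0$. Since $d\geq2$, there is a unit vector $\mathbf n$ orthogonal to $\xi_0-\xi_1$. The function $\mathbf n\cdot(x-t\xi_0)$ is annihilated by both operators $D_i=\p_t+\xi_i\cdot\nabla$, for $i=0,1$.

Let $h$ be a smooth $1$-periodic function with zero mean and $-\lambda_0\leq h\leq\lambda_1$, which equals one of these two bounds on intervals filling nearly the whole period. Let $H$ be a periodic primitive of $h$. Let $b\in C_c^\infty(Q)$ take values in $[0,1]$ and equal $1$ on a cube which fills nearly the whole of $Q$. For a large number $L$ we put
\begin{gather*}
\Psi=L^{-1}\,b\;H\big(L\,\mathbf n\cdot(x-t\xi_0)\big),\\
w_0=-w_1=\mathbf n\cdot\nabla\Psi,\qquad G_0=-\mathbf n\,D_0\Psi,\qquad G_1=\mathbf n\,D_1\Psi .
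\end{gather*}
The other components are zero. The continuity equations hold, because $D_i$ commutes with $\mathbf n\cdot\nabla$. The operators $D_0$ and $D_1$ act only on $b$, so $\Psi$, $G_i$ and $D_iG_i$ are $O(1/L)$. In particular $w_i$ is $O(1/L)$ in $L^\infty(W^{-1,q})$. Finally $w_0=bh+O(1/L)$, which gives $\lambda_i+w_i\geq-O(1/L)$.

For $L$ large there is an open set, of measure as close to $|Q|$ as we wish, on which $\lambda+w$ is locally constant, non-negative, and has one positive component fewer than $\lambda$. We fill most of this set with finitely many disjoint cubes. In each of them we apply the induction hypothesis to the new constant value, with a tolerance which is small compared with $\delta'$ divided by the number of cubes. The sum of all these perturbations has the required properties.
\end{proof}

\end{document}
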